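\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}{Definition}

\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Two stretched exponentials for the number of smallest percolating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the percolating sets of minimum size for two-neighbour and for Frob\"ose bootstrap percolation on the grid $[n]^d$. In every dimension $d\ge2$, with $d(n-1)$ even for the two-neighbour rule, their number is asymptotic to a constant times a power of $n!$ times $e^{a\sqrt n-bn^{1/4}}n^{\gamma}$. The constants $a,b>0$ are given explicitly by the matching polynomial of the graph of adjacent sides of a cube. In the plane we also determine $\gamma$, which is irrational. This proves a conjecture of Hartarsky on the Frob\"ose model, and counts the optimal solutions of the classical puzzle of infecting a chessboard. The proof reduces the problem to a positive multivariate recurrence whose scaling limit is a harmonic oscillator.
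\end{abstract}

\section{Introduction}

Infect some sites of the grid $[n]^d$. In \emph{two-neighbour bootstrap percolation}, a site becomes infected once it has two infected neighbours. In \emph{Frob\"ose percolation} \cite{Fro89}, a site becomes infected once it is the only healthy corner of some unit square. The initial set \emph{percolates} if the whole grid is eventually infected. In the plane, the smallest percolating sets have $n$ sites for the first rule and $2n-1$ sites for the second. Let $b_n$ and $f_n$ be the respective numbers of such sets. Our first result gives their asymptotic behaviour.

\begin{thm}\label{thm:plane}
There are constants $C_1,C_2>0$ such that, as $n\to\infty$,
\begin{align*}
f_n&\sim C_1\,(n!)^2\exp\left(4(2+\sqrt2)^{1/2}\,n^{1/2}-\frac{2\sqrt2\,n^{1/4}}{(2+\sqrt2)^{1/4}}\right)n^{-(170+13\sqrt2)/64},\\
b_n&\sim C_2\,n!\,\exp\left(2(6+3\sqrt2)^{1/2}\,n^{1/2}-\frac{2\sqrt2\,n^{1/4}}{(6+3\sqrt2)^{1/4}}\right)n^{-(204+29\sqrt2)/96}.
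\end{align*}
\end{thm}

\paragraph{Counting smallest percolating sets.}
It is a well-known puzzle to show that $n$ sites are needed to infect an $n\times n$ board under the two-neighbour rule \cite{Bol06}. The numbers $b_n=1,2,14,130,1615,\dots$ of optimal solutions form the sequence A146971 of \cite{OEIS}. Shapiro and Stephens \cite{SS91} showed that the solutions which are permutation matrices are counted by the Schr\"oder numbers. Extremal questions on smallest and on minimal percolating sets were studied in \cite{BB06,BP13,Mor09}. We know of no earlier asymptotic formula for $b_n$.

The closest work is that of Elvey Price, Schabanel and Th\'evenin \cite{EST26}. For a related rule on a triangle of side $n$, they proved that the number of smallest percolating sets, or \emph{bases}, is asymptotic to $Cn!\,e^{\sqrt{12n}}n^{5/12}$. They record Hartarsky's conjecture that a stretched exponential also appears in $f_n$, and they explain that their method would have to be extended, because the problem on rectangles is bivariate. Theorem~\ref{thm:plane} proves the conjecture. It also shows that the second variable creates a second stretched exponential.

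\paragraph{Higher dimensions.}
We treat the two rules together, putting $r=1$ for the Frob\"ose rule and $r=2$ for the two-neighbour rule. Let $G_d$ be the graph on the $2d$ sides of a $d$-dimensional cube in which two sides are adjacent unless they are opposite. Its matching polynomial is
\[
\mu_d(t)=\sum_{\text{matchings }\mathcal M\text{ of }G_d}(-1)^{|\mathcal M|}\,t^{2d-2|\mathcal M|},
\]
so that $\mu_0=1$, $\mu_1=t^2$, $\mu_2=t^4-4t^2+2$ and $\mu_3=t^6-12t^4+30t^2-8$. Let $t_d$ be the largest zero of $\mu_d$, and put
\begin{equation}\label{eq:constants}
\kappa=2r-1,\quad \lambda=\sqrt\kappa\,t_d,\quad
\sigma=\frac{\mu_{d-1}(t_d)-2\mu_{d-2}(t_d)}{\sqrt\kappa\,\mu_d'(t_d)},\quad
a=\frac{2d\lambda}{r},\quad b=2d(d-1)\sqrt{2\sigma}.
\end{equation}
We will see that $\sigma>0$.

\begin{thm}\label{thm:all}
Fix $d\ge2$ and $r\in\{1,2\}$. There are constants $C>0$ and $\gamma$ such that, as $n\to\infty$ with $r\mid d(n-1)$, the number of percolating subsets of $[n]^d$ of minimum size is asymptotic to
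\[
C\,(n!)^{d(d-1)/r}\,e^{a\sqrt n-bn^{1/4}}\,n^{\gamma}.
\]
\end{thm}

The exponent $\gamma$ is determined by a finite computation, which we carry out for $d=2$. A more precise result, Theorem~\ref{thm:boxes}, covers all boxes close to a cube.

\paragraph{The method.}
A typical basis can be dismantled by repeatedly removing a point that sticks out on one side. A given side is blocked with probability of order $n^{-1/2}$. Keeping track of the blocked sides gives a linear system with nonnegative coefficients, and its leading eigenvalue produces the term $a\sqrt n$. During the dismantling, the shape of the remaining box moves like a random walk with steps of order $\sqrt n$, and a quadratic potential keeps it close to a cube. The ground state energy of this oscillator produces the term $-bn^{1/4}$.

Several ingredients come from earlier work. From \cite{EST26} we take the idea of removing small pieces from the sides and treating the irreducible bases as an error term. Our blocked sides are analogous to the frames used by Hartarsky and Teixeira \cite{HT24} for random initial conditions, where the constant $\sqrt{2+\sqrt2}$ also appears. Explicit sub- and supersolutions were used to obtain stretched exponentials in \cite{EFW21}, and random walks were used for bivariate recurrences in \cite{EFLW25}.

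\paragraph{Structure of the paper.}
Section~\ref{sec:defs} defines bases and Section~\ref{sec:dec} derives the recurrence. In Section~\ref{sec:lin} we normalise it and bound its nonlinear part. Section~\ref{sec:an} contains the asymptotic analysis, and Section~\ref{sec:proof} deduces the two theorems.

\section{Definitions}\label{sec:defs}

Fix $d\ge2$ and $r\in\{1,2\}$. Constants may depend on both. Distances between sites are taken in the $\ell^1$ norm, and $\be_1,\dots,\be_d$ are the unit vectors. A \emph{box} is a product of $d$ integer intervals. Its \emph{shape} $x=(n_1,\dots,n_d)$ lists their cardinalities, and its \emph{length} is $\ell=\sum_j(n_j-1)$. We write $[B]$ for the smallest box containing a set $B$, and say that $B$ \emph{fills} if it eventually infects $[B]$.

For both rules, a union of boxes at mutual distances greater than $r$ is stable, while a box together with a site within distance $r$ of it fills. The final configuration is therefore obtained by starting from single sites and repeatedly replacing two boxes within distance $r$ by the smallest box containing both. This is the usual rectangles process \cite{AL88,Hol03}.

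If $B$ fills and $|B|\ge2$, the last step of this process gives a partition $B=A\sqcup A'$ into two filling sets whose boxes are within distance $r$. Let $g_j$ be the distance between the $j$th intervals of $[A]$ and $[A']$. Then $n_j(B)\le n_j(A)+n_j(A')-1+g_j$ and $\sum_jg_j\le r$. By induction, $|B|\ge\ell([B])/r+1$.

\begin{defin}
A \emph{basis} is a filling set $B$ with $|B|=\ell([B])/r+1$. A shape is \emph{admissible} if its length is divisible by $r$. We denote by $f(x)$ the number of bases $B$ for which $[B]$ is a given box of shape $x$.
\end{defin}

From now on all shapes are admissible. Every $r$th site of a monotone path between opposite corners forms a basis. So $f(x)>0$, and $f(x)$ counts the percolating sets of minimum size. When $B$ is a basis, all the inequalities above are equalities: $A$ and $A'$ are bases, and
\begin{equation}\label{eq:split}
n_j(B)=n_j(A)+n_j(A')-1+g_j,\qquad \sum_jg_j=r.
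\end{equation}

For a shape $x$ we use the notation
\[
s=n_1+\dots+n_d,\qquad \nu=s/d,\qquad V=n_1\cdots n_d,\qquad \xi=\nu^{-5/8}\bigl(x-(\nu,\dots,\nu)\bigr).
\]
We call $\nu$ the \emph{level} of $x$. The vector $\xi$ lies in the hyperplane $H$ of vectors with zero sum, and $|\xi|$ is its Euclidean norm. For integer vectors, $|\cdot|$ is the $\ell^1$ norm.

\section{Decomposition and equations for bases}\label{sec:dec}

\subsection{Ears}

Let $B$ be a basis with at least two points, and let $p\in B$. The \emph{exposure} of $p$ on a side is the number of layers that $[B]$ loses on that side when $p$ is removed. The exposures of $p$ add up to the distance from $p$ to $[B\setminus p]$. This distance is at most $r$, since $B$ fills.

\begin{defin}
The point $p$ is an \emph{ear} of $B$ if its exposures add up to $r$. Its \emph{support} $\supp p$ is the set of sides on which it is exposed.
\end{defin}

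An ear is either a \emph{flat} ear, with exposure $r$ on one side, or, when $r=2$, a \emph{corner} ear, with exposure $1$ on two adjacent sides.

\begin{lemma}\label{lem:ears}
\begin{itemize}
\item[(i)] Removing an ear from a basis gives a basis. Adding to a basis any site at distance $r$ from its box gives a basis in which that site is an ear.
\item[(ii)] Distinct ears of a basis with at least three points have disjoint supports.
\item[(iii)] Let $p$ be an ear of $B$, with $|B|\ge3$, and let $q\neq p$. Then $q$ is an ear of $B$ if and only if it is an ear of $B\setminus p$ and $p$ lies neither in nor beyond a layer that $[B\setminus p]$ loses when $q$ is removed. Its exposures are then the same in both bases.
\end{itemize}
\end{lemma}

When $q$ is an ear of $B\setminus p$ but not of $B$, we say that $p$ \emph{hides} $q$.

\begin{proof}
Let $p$ be an ear, and let $\Pi$ be the nearest-point projection from $[B]$ onto $[B\setminus p]$. The final configuration $D$ of $B\setminus p$ is a union of boxes at mutual distances greater than $r$. The only site of $[B\setminus p]$ within distance $r$ of $p$ is $\Pi(p)$. It belongs to $D$, since otherwise $D\cup\{p\}$ would be stable and $B$ would not fill. As $\Pi$ does not increase distances, $\Pi^{-1}(D)$ is also a union of boxes at mutual distances greater than $r$. It contains $B$, so it equals $[B]$. Hence $D=[B\setminus p]$, and $B\setminus p$ is a basis. The second statement of (i) is immediate.

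A point exposed on a side is the only point of $B$ in the outermost layer of that side, which gives (ii). For (iii), adding $p$ cannot increase an exposure of $q$, and it decreases one exactly in the stated situation. The exposures of $q$ in the basis $B\setminus p$ add up to at most $r$, and the claim follows.
\end{proof}

\subsection{A positive recurrence}

For a set $S$ of sides, call a basis \emph{$S$-closed} if none of its ears has support contained in $S$. By reflection, the number of $S$-closed bases of shape $x$ depends on $S$ only through the vector $c\in\{0,1,2\}^d$ that counts the sides of $S$ in each direction. We denote this number by $f_c(x)$. Thus $f_{\mathbf 0}=f$, and $f_{\mathbf 2}$ counts the bases without ears, where $\mathbf 2=(2,\dots,2)$.

The elements of $\cC=\{0,1,2\}^d\setminus\{\mathbf 2\}$ are called \emph{states}. For a state $c$, let $i=i(c)$ be the first index at which $c_i$ is minimal.

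\begin{prop}\label{prop:rec}
For $c\in\cC$, and for all shapes $x$ whose coordinates are large enough,
\begin{equation}\label{eq:rec}
f_c(x)=f_{c+\be_i}(x)+\sum_{c'\le c}\ \sum_{z}P_{c,c',z}(x)\,f_{c'}(x-z).
\end{equation}
Here $z\in\mathbb N^d$ satisfies $|z|=rk$ with $1\le k\le2d$, and $P_{c,c',z}$ is a polynomial of degree at most $(d-1)k-|c-c'|$ which is nonnegative on these shapes. The only terms with $|c-c'|\le1$ are the following, where $j\ne i$:
\[
\begin{array}{lll}
c'=c,& z=r\be_i,& P=V/n_i;\\[2pt]
c'=c-\be_j,& z=r\be_i+r\be_j,& P=r\,c_j\,(n_i-r)\,V^2/(n_in_j)^2;\\[2pt]
c'=c-\be_j,& z=\be_i+\be_j,& P=c_j\,V/(n_in_j)\quad\text{(only when $r=2$)}.
\end{array}
\]
\end{prop}

\begin{proof}
Choose a set $S=S_0$ of sides corresponding to $c$, and a side $\phi\notin S$ in direction $i$. The difference $f_c-f_{c+\be_i}$ counts the bases $B_0$ that are $S$-closed but not $(S\cup\{\phi\})$-closed. Such a basis has a unique ear $p_1$ with $\phi\in\supp p_1\subseteq S\cup\{\phi\}$. Put $B_1=B_0\setminus p_1$ and $S_1=S\setminus\supp p_1$.

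While $B_l$ is not $S_l$-closed, let $p_{l+1}$ be its ear with support in $S_l$ that comes first in some fixed order on the supports. Put $B_{l+1}=B_l\setminus p_{l+1}$ and $S_{l+1}=S_l\setminus\supp p_{l+1}$. The supports are disjoint, so this stops after $k\le2d$ steps, at an $S_k$-closed basis $B_k$. Let $c'$ correspond to $S_k$, and let $x-z$ be the shape of $B_k$.

Conversely, take any $S_k$-closed basis $B_k$ and add ears $p_k,\dots,p_1$ with supports as above. No point of $B_k$ is an ear of some $B_l$ with support in $S_l$. Indeed, by Lemma~\ref{lem:ears} its support would avoid those of $p_{l+1},\dots,p_k$, and it would be an ear of $B_k$ with support in $S_k$. Therefore, whether $B_0$ is $S$-closed, and whether the procedure returns $p_1,\dots,p_k$, depends only on which of these $k$ points hide which. This is decided by their supports and by those of their coordinates that are within bounded distance of a side. It does not depend on $B_k$. The number of valid sequences is thus a sum of products of factors $n_j-\text{constant}$, which proves \eqref{eq:rec}.

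The point $p_l$ has $d-|\supp p_l|$ free coordinates. For $l\ge2$ it is not an ear of $B_0$, so it is hidden by some $p_{l'}$ with $l'<l$. This forces a free coordinate of $p_{l'}$ to be close to a side in $\supp p_l$. Different values of $l$ constrain different coordinates, because the supports are disjoint and no point is close to two opposite sides. Since $\sum_l|\supp p_l|=|c-c'|+1$, the degree is at most
\[
dk-(|c-c'|+1)-(k-1)=(d-1)k-|c-c'|.
\]
If $|c-c'|\le1$, the sequence consists of one flat ear, of two flat ears with $p_1$ in one of the $r$ layers exposed by $p_2$, or of one corner ear. These are the three listed terms.
\end{proof}

Every nonzero state $c$ has $c_j\ge1$ for some $j\neq i(c)$. So \eqref{eq:rec} gives, by induction on $|c|$, that $f_c(x)>0$ for every state $c$ once the coordinates of $x$ are large.

\section{Quasi-linearisation of the equations}\label{sec:lin}

\subsection{Normalisation}

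Define
\[
N(x)=\left(\frac{(s!)^d}{d^{ds}\,n_1!\cdots n_d!}\right)^{1/r},\qquad
\Theta(\nu)=e^{a\sqrt\nu-b\nu^{1/4}}\nu^{\gamma_0},\qquad
U_c(x)=\frac{\nu^{|c|/2}f_c(x)}{N(x)\Theta(\nu)}.
\]
The constant $\gamma_0$ will be chosen in Lemma~\ref{lem:quasi}. Put $w(x)=V/\nu^d$, which is at most $1$.

A basis has $k=(s-d)/r+1$ points, so $f(x)\le(eV/k)^k$. Moreover $N(x)\ge((s!)^{d-1}d^{-ds})^{1/r}$. These two bounds give a constant $C_0$ such that
\begin{equation}\label{eq:crude}
f(x)\le C_0^{\,s}\,w(x)^k\,N(x).
\end{equation}
We can therefore fix $\delta>0$ such that $f(x)\le e^{-s}N(x)$ for all large shapes outside the cone
\[
\Gamma=\{x:\ \min_jn_j\ge\delta\nu\}.
\]

Rewrite \eqref{eq:rec} in terms of $U$, and drop the terms that involve $f_{\mathbf 2}$ or a shape outside $\Gamma$. The right-hand side becomes $\cK U$, where
\[
(\cK U)_c(x)=\nu^{-1/2}U_{c+\be_i}(x)+\sum_{c',z}K_{c,c',z}(x)\,U_{c'}(x-z)
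\]
has nonnegative coefficients. For bounded $z$ and $x\in\Gamma$, the ratio $N(x-z)/N(x)$ equals $\nu^{-(d-1)|z|/r}$ times a smooth function of $(x/\nu,1/\nu)$, with value $1$ at $(1,\dots,1,0)$. Hence, for the terms that are kept,
\begin{equation}\label{eq:coef}
K_{c,c',z}(x)=\nu^{-|c-c'|/2}\,\frac{\Theta(\nu-|z|/d)}{\Theta(\nu)}\,J_{c,c',z}(x/\nu,1/\nu)
\end{equation}
with $J_{c,c',z}$ smooth. For the \emph{main term}, where $c'=c$, we have $J=w(x)+O(1/\nu)$. For the two terms with $c'=c-\be_j$, the values of $J$ at $(1,\dots,1,0)$ are $rc_j$ and $(r-1)c_j$.

The value $(\cK U)_c(x)$ involves only levels in $[\nu-2r,\nu)$ and the entry $U_{c+\be_i}(x)$. Inequalities can therefore be propagated by induction on $\nu$ and, at each shape, on decreasing $|c|$. We refer to this as \emph{comparison}.

\subsection{The leading matrix}

The terms of order $\nu^{-1/2}$ form a matrix $M$ indexed by $\cC$. Its nonzero entries are $M_{c,c+\be_i}=1$ and $M_{c,c-\be_j}=\kappa c_j$ for $j\ne i$.

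\begin{lemma}\label{lem:matrix}
There is a positive vector $v$ with $v_{\mathbf 0}=1$ and $Mv=\lambda v$, and the eigenvalue $\lambda$ is simple. For small $\theta\in H$, the corresponding eigenvalue of $M-\diag(\theta_{i(c)})$ is $\lambda+\sigma|\theta|^2+O(|\theta|^3)$. Moreover $\sigma>0$.
\end{lemma}

\begin{proof}
For $t\in\mathbb R^d$, let $m_c(t)$ be the sum over the matchings of the subgraph of $G_d$ induced by $S$, with weight $-\kappa$ for each edge and weight $t_j$ for each unmatched side in direction $j$. Splitting according to the partner of one side gives
\[
m_{c+\be_i}(t)=t_i\,m_c(t)-\kappa\sum_{j\ne i}c_j\,m_{c-\be_j}(t).
\]
So if $m_{\mathbf 2}(\Lambda+\theta_1,\dots,\Lambda+\theta_d)=0$, the vector $(m_c)$ at that point is an eigenvector of $M-\diag(\theta_{i(c)})$ with eigenvalue $\Lambda$.

Take $v_c=m_c(\lambda,\dots,\lambda)$. The zeros of a matching polynomial are real. For a connected graph the largest zero is simple, and it is strictly larger than the zeros for any proper induced subgraph \cite{HL72}, \cite[Chapter~6]{God93}. Thus $v>0$. It follows that
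\[
Q=\diag(v)^{-1}(M-\lambda)\diag(v)
\]
generates a Markov chain on $\cC$. This chain can reach $\mathbf 0$ from every state, so it has a single closed class and $\lambda$ is simple.

By homogeneity it suffices to compute the expansion when $\kappa=1$. At $(t_d,\dots,t_d)$ we have
\[
\sum_j\partial_jm_{\mathbf 2}=\mu_d',\qquad \partial_1^2m_{\mathbf 2}=2\mu_{d-1},\qquad \partial_1\partial_2m_{\mathbf 2}=4(\mu_{d-1}-\mu_{d-2}).
\]
For the last identity, note that deleting two adjacent sides from $G_d$ leaves $G_{d-1}$ with one extra edge. Now use symmetry and $\sum_{j\ne l}\theta_j\theta_l=-|\theta|^2$ in the Taylor expansion of $m_{\mathbf 2}$. This gives the value of $\sigma$ in \eqref{eq:constants}.

Finally, $2\sigma|\theta|^2$ is the asymptotic variance of the time integral of $\theta_{i(c)}$ along the chain. Its closed class contains the states $\be_1+\dots+\be_{j-1}$, for which $i(c)=j$, for all $1\le j\le d$. The holding times in these states are independent exponential variables, so the variance is positive when $\theta\ne0$.
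\end{proof}

\subsection{Bases without ears}

The next lemma bounds the terms dropped from \eqref{eq:rec}. At first we only know the exponential bound \eqref{eq:crude}, so we allow for an exponential factor.

\begin{lemma}\label{lem:source}
There is $c_0>0$ with the following property. Suppose that $f(x)=O(q^sN(x))$ for some $q\ge1$. Put $\tilde q=\max(1,qe^{-c_0})$ and $\tilde U=\tilde q^{-s}U$. Then, for large $x\in\Gamma$,
\[
\cK U\le U\qquad\text{and}\qquad \tilde U\le\cK\tilde U+O\bigl(\nu^{-3/2}(1+\max\tilde U)\bigr),
\]
where the maximum is over all states and all shapes of $\Gamma$ of level less than $\nu$.
\end{lemma}

\begin{proof}
The dropped terms are nonnegative, and those outside $\Gamma$ are exponentially small. Since $\tilde q\ge1$, it remains to show that
\begin{equation}\label{eq:noear}
\tilde q^{-s}\,\frac{\nu^df_{\mathbf 2}(x)}{N(x)\Theta(\nu)}=O\bigl(\nu^{-1}(1+\max\tilde U)\bigr).
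\end{equation}
Split a basis without ears as $B=A\sqcup A'$, as in \eqref{eq:split}. Let $y$ and $y'$ be the shapes of $A$ and $A'$, labelled so that $t=|y'|\le|y|$. We distinguish two cases, according to a large constant $t_0$.

\smallskip
\emph{Case $t>t_0$.} There are $s^{O(1)}$ choices for the two boxes. By \eqref{eq:split}, $y+y'=x+O(1)$. Put $\bar s=|y|+|y'|$. Vandermonde's identity gives $\prod_j\binom{y_j+y_j'}{y_j'}\le\binom{\bar s}{t}$, and therefore
\[
\frac{N(y)N(y')}{N(x)}\le s^{O(1)}\binom{\bar s}{t}^{-(d-1)/r}\le s^{O(1)}\binom{\bar s}{t}^{-1/2}.
\]
Fix $\delta_1>0$ small in terms of $C_0$. For $t\le\delta_1s$, bound $f(y')/N(y')$ by $C_0^t$. The sum of $C_0^t\binom{\bar s}{t}^{-1/2}$ over $t_0<t\le\delta_1s$ is $O(s^{-t_0/3})$. Also $\tilde q^{-s}f(y)/N(y)=O(\Theta(\nu)(1+\max\tilde U))$. These terms thus satisfy \eqref{eq:noear} if $t_0$ is large enough.

For $t>\delta_1s$, the binomial coefficient is exponentially large. The hypothesis then bounds the contribution to $f_{\mathbf 2}(x)/N(x)$ by $O((qe^{-c_0})^s)$, where $c_0>0$ depends only on $\delta_1$. This suffices, because $\Theta$ grows faster than any polynomial.

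\smallskip
\emph{Case $t\le t_0$.} We have $|A'|\ge2$, since a single point would be an ear. Let $T$ be the set of sides of $[B]$ whose $r$ outermost layers meet $A'$. These sides have distinct directions, and $T$ contains every side on which $[A]$ and $[B]$ differ. In particular $T$ is not empty.

Suppose that $T$ is a single side. By \eqref{eq:split}, $A'$ then lies on a line perpendicular to that side, at distance $r$ from $[A]$. As $A'$ is a basis, its consecutive points are at distance $r$. Its outermost point is then an ear of $B$, a contradiction. Hence $|T|\ge2$.

Given $T$, there are $O(\nu^{d-|T|})$ choices for $A'$ and $[A]$. An ear of $A$ whose support avoids $T$ would be an ear of $B$, so $A$ is closed for the $2d-|T|$ sides outside $T$. Finally, $N(y)/N(x)=O(\nu^{-(d-1)|A'|})$. The contribution to the left-hand side of \eqref{eq:noear} is therefore $O(1+\max\tilde U)$ times
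\[
\nu^{d}\cdot\nu^{d-|T|}\cdot\nu^{-(2d-|T|)/2}\cdot\nu^{-(d-1)|A'|}\le\nu^{-(d-1)}\le\nu^{-1}.\qedhere
\]
\end{proof}

\section{Asymptotics of the linear system}\label{sec:an}

Put $\eta=\nu^{-1/8}$ and $E=rb/(4d)=(d-1)r\sqrt{\sigma/2}$. On functions on $H$, consider the harmonic oscillator and the Gaussian
\[
\cH=\sigma r^2\Delta-\tfrac12|\xi|^2+E,\qquad G(\xi)=\exp\left(-\frac{|\xi|^2}{2r\sqrt{2\sigma}}\right).
\]
Then $\cH G=0$. The Hermite functions, which are polynomials times $G$, diagonalise $\cH$, and all its other eigenvalues are negative.

\subsection{An approximate solution}

\begin{lemma}\label{lem:quasi}
For a suitable $\gamma_0$, there is a positive function $\Psi$, defined on the large shapes of $\Gamma$, such that uniformly
\[
\Psi=G(\xi)v+o(1),\qquad \Psi=O\bigl((1+|\xi|)^{-4}+\nu^{-2}\bigr),\qquad \cK\Psi-\Psi=O(\nu^{-9/8}).
\]
\end{lemma}

\begin{proof}
Let $z^\perp$ be the orthogonal projection of $z$ on $H$. Replacing $x$ by $x-z$ changes $\xi$ by
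\[
-\eta^5z^\perp+\frac{5|z|}{8d}\,\eta^8\xi+O\bigl(\eta^{13}(1+|\xi|)\bigr).
\]
We also have
\begin{equation}\label{eq:expand}
w=1-\tfrac12\eta^6|\xi|^2+O(\eta^9|\xi|^3),\qquad
\frac{\Theta(\nu-r/d)}{\Theta(\nu)}=1-\lambda\eta^4+E\eta^6+\Bigl(\frac{\lambda^2}2-\frac{r\gamma_0}d\Bigr)\eta^8+O(\eta^{10}).
\end{equation}
Let $\psi=\sum_{k=0}^4\eta^k\psi_k(\xi)$, where the entries of each vector $\psi_k$ are polynomials times $G$. By \eqref{eq:coef} and Taylor's formula, uniformly in $\Gamma$,
\[
\cK\psi-\psi=\eta^4\bigl(L_0+\eta L_1+\eta^2L_2+\eta^3L_3+\eta^4L_4\bigr)\psi+O(\eta^9).
\]
Here $L_0=M-\lambda$, $L_1=-r\diag(\be_{i(c)}^\perp\cdot\nabla)$ and $L_2=E-\frac12|\xi|^2$. The entries of the matrix $L_3$ are linear forms in $\xi$. Finally, $L_4$ is the sum of $\frac{5r}{8d}\xi\cdot\nabla-\frac{r\gamma_0}d$ and a constant matrix that does not depend on $\gamma_0$. Note that $L_k$ preserves parity in $\xi$ for even $k$ and reverses it for odd $k$.

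We solve $\sum_{j\le k}L_j\psi_{k-j}=0$ for $k=0,\dots,4$. Let $\pi$ be the left null vector of $L_0$ with $\pi v=1$, and let $L_0^{-1}$ be the inverse of $L_0$ on $\ker\pi$. Equation $k$ is solvable when $\pi\sum_{j\ge1}L_j\psi_{k-j}=0$, and its solutions are then
\[
\psi_k=h_kv-L_0^{-1}\sum_{j\ge1}L_j\psi_{k-j},
\]
with $h_k$ an arbitr`ary scalar function. By the usual formulas for the first two derivatives of a simple eigenvalue, Lemma~\ref{lem:matrix} says that
\[
\pi L_1v=0,\qquad -\pi L_1L_0^{-1}L_1v=\sigma r^2\Delta.
\]
So the condition for $k=1$ holds automatically, and the condition for $k=2$ reads $\cH h_0=0$. We take $h_0=G$.

The condition for $k=3$ says that $\cH h_1$ equals an odd polynomial times $G$. This function is orthogonal to $G$, so there is an odd solution $h_1$. The condition for $k=4$ says that $\cH h_2=\frac{r\gamma_0}{d}G+h$, where $h$ is a polynomial times $G$ that does not depend on $\gamma_0$. Exactly one value of $\gamma_0$ makes this orthogonal to $G$, and we can then solve for $h_2$. We take $h_3=h_4=0$.

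The resulting $\psi$ is positive unless $|\xi|$ exceeds some fixed power of $\nu$, and in that region it is $o(\nu^{-2})$. Thus $\Psi=\psi+\nu^{-2}v$ has all the required properties.
\end{proof}

\subsection{A barrier}

\begin{lemma}\label{lem:barrier}
There is a constant $C$ with the following property. Let $\nu_1$ be large, let $0\le\eps\le1$, and put $\beta(\nu)=\nu^{-5/16}+\eps\exp(\nu_1^{1/4}-\nu^{1/4})$. Then there is a function $W$, defined on the levels $\nu\ge\nu_1-2r$ of $\Gamma$, such that
\[
\beta v\le W\le\beta v+C(\eps+\nu_1^{-1/16})\Psi,\qquad\text{and}\qquad \cK W\le W-\nu^{-17/16}v\quad\text{for }\nu>\nu_1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coef}, \eqref{eq:expand} and $Mv=\lambda v$,
\[
(\cK v)_c/v_c\le1-(1-w)(1-o(1))+E\eta^6+O(\eta^7|\xi|+\eta^8).
\]
On the simplex of possible values of $x/\nu$, the function $w$ has a unique maximum, which is nondegenerate. So $1-w$ is at least a constant times $\eta^6|\xi|^2$. Hence there are constants $L$ and $C'$ such that
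\[
\cK v\le\bigl(1-2\nu^{-3/4}+C'\nu^{-3/4}\mathbf 1_{|\xi|\le L}\bigr)v.
\]
Since $|\beta'|\le\frac14\nu^{-3/4}\beta$, and since the main term lowers the level by $r/d\le1$, we get
\[
\cK(\beta v)\le\bigl(1-\tfrac32\nu^{-3/4}+C'\nu^{-3/4}\mathbf 1_{|\xi|\le L}\bigr)\beta v.
\]
Now let $\alpha(\nu)=C''\int_{\nu_1-2r}^\nu t^{-3/4}\beta(t)\,dt$. This function is increasing and is $O(\eps+\nu_1^{-1/16})$. For $|\xi|\le L$, both $\Psi$ and the main coefficient of $\cK$ are bounded below. If $C''$ is large enough, the increase of $\alpha$ along the main term therefore gives
\[
\cK(\alpha\Psi)\le\alpha\Psi-C'\nu^{-3/4}\mathbf 1_{|\xi|\le L}\,\beta v+O(\nu^{-9/8}).
\]
Take $W=\alpha\Psi+\beta v$, and note that $\nu^{-3/4}\beta\ge\nu^{-17/16}$.
\end{proof}

\begin{prop}\label{prop:bounds}
Uniformly in $\Gamma$, we have $U=O(\Psi+\nu^{-5/16})$ and $U-\cK U=O(\nu^{-3/2})$. Moreover $U\ge mG(\xi)v-o(1)$ for some constant $m>0$.
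\end{prop}

\begin{proof}
Suppose that $f=O(q^sN)$, and define $\tilde q$ and $\tilde U$ as in Lemma~\ref{lem:source}. Take the barrier $W$ with $\eps=0$ and $\nu_1$ large. Then choose $R\ge1$ such that $\tilde U\le R$ on all levels up to $\nu_1$, and $\tilde U\le RW$ on the levels in $[\nu_1-2r,\nu_1]$. As long as $\tilde U\le RW$ holds on the previous levels, the error in Lemma~\ref{lem:source} is $O(R\nu^{-3/2})$, with a constant independent of $R$ and $\nu_1$. This is at most $R\nu^{-17/16}v$. By comparison, $\tilde U\le RW$ on all later levels.

In particular $f=O(\tilde q^s\Theta N)$, so we may replace $q$ by $\tilde qe^{c_0/2}$. Starting from $q=C_0$, finitely many repetitions lead to $\tilde q=1$. This proves the first two statements.

For the last one, we have $U\ge\cK U$ and $\Psi-W\le\cK(\Psi-W)$. As $U$ is positive, there is $m>0$ such that $U\ge2m(\Psi-W)$ on the levels in $[\nu_1-2r,\nu_1]$. By comparison this holds on all later levels. It remains to note that $W\le\frac12\Psi+o(1)$ when $\nu_1$ is large.
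\end{proof}

We now know $f$ up to a constant factor. To obtain an equivalent, we must rule out oscillations between nearby shapes.

\subsection{Convergence to the ground state}

\begin{lemma}\label{lem:local}
There are $\rho\ge0$ and a sequence of levels $\bar\nu\to\infty$ along which $U-\rho\Psi\to0$, uniformly on the shapes of $\Gamma$ with level in $[\bar\nu-2r,\bar\nu]$.
\end{lemma}

\begin{proof}
Put $F(x,c)=U_c(x)/v_c$, which is bounded. Given $\bar\nu$, we freeze the leading terms of $\cK$ to obtain a Markov chain $(Z_k)$. From $(x,c)$ it moves as follows, where $j\ne i$ and $v_{\mathbf 2}=0$:
\[
\begin{array}{ll}
\text{to }(x-r\be_i,\ c)&\text{with probability }1-\lambda\bar\nu^{-1/2},\\
\text{to }(x,\ c+\be_i)&\text{with probability }\bar\nu^{-1/2}\,v_{c+\be_i}/v_c,\\
\text{to }(x-r\be_i-r\be_j,\ c-\be_j)&\text{with probability }\bar\nu^{-1/2}\,rc_j\,v_{c-\be_j}/v_c,\\
\text{to }(x-\be_i-\be_j,\ c-\be_j)&\text{with probability }\bar\nu^{-1/2}(r-1)c_j\,v_{c-\be_j}/v_c.
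\end{array}
\]
Consider shapes within distance $O(\bar\nu^{3/4})$ of $(\bar\nu,\dots,\bar\nu)$. For these, $|\xi|=O(\nu^{1/8})$ and $\nu^{-1/2}-\bar\nu^{-1/2}=O(\bar\nu^{-3/4})$. So \eqref{eq:coef}, \eqref{eq:expand} and Proposition~\ref{prop:bounds} give
\begin{equation}\label{eq:dynkin}
F(x,c)-\mathbb E_{x,c}F(Z_1)=\bar\nu^{-3/4}\Bigl[\bigl(E-\tfrac12|\xi|^2\bigr)F(x-r\be_i,c)+O(\operatorname{osc}F)+o(1)\Bigr],
\end{equation}
where $\operatorname{osc}F$ is the oscillation of $F$ over the possible values of $Z_1$. The bracket is bounded, because $F=O((1+|\xi|)^{-4}+\nu^{-5/16})$.

\smallskip
\emph{Step 1: regularity.} Cut the trajectory at its entrances into the state $\mathbf 0$. After the first entrance, the resulting excursions are independent and identically distributed. Their durations, and the time of the first entrance, have exponential tails on the scale $\sqrt{\bar\nu}$. Their displacements lie in the lattice $\mathbb L=\{z\in\mathbb Z^d: r\mid\sum_jz_j\}$.

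With probability bounded below, an excursion visits the states $\mathbf 0,\be_1,\dots,\be_1+\dots+\be_{d-1}$ and returns through the same states. On the way up it makes a run in each of the $d$ directions, with independent geometric lengths of order $\sqrt{\bar\nu}$. If $r=2$, on the way down it may or may not use each of the shifts $\be_j+\be_{j+1}$, and these choices reach every class of $\mathbb L$ modulo $2\mathbb Z^d$. So the law of the displacement is at least a constant times the uniform law on a parallelepiped of $\mathbb L$ with sides of order $\sqrt{\bar\nu}$.

A sum of $k$ independent uniform variables on $\{1,\dots,l\}$ is unimodal, with largest atom $O(1/(l\sqrt k))$. Shifting it by $1$ thus changes its law by $O(1/(l\sqrt k))$ in total variation. Consequently, after $k\to\infty$ excursions, the positions of chains started at $(x,c)$ and $(x',c')$ have laws within total variation distance $O(|x-x'|/\sqrt{k\bar\nu})+o(1)$.

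Take $k=\lceil\theta\bar\nu^{1/4}\rceil$ with $\theta\in(0,1)$ fixed. With probability $1-o(1)$, these excursions take $O(\theta\bar\nu^{3/4})$ steps in total. Summing \eqref{eq:dynkin} along them, by optional stopping, yields
\begin{equation}\label{eq:equi}
|F(x,c)-F(x',c')|=O\left(\theta+\frac{|x-x'|}{\sqrt\theta\,\bar\nu^{5/8}}\right)+o(1).
\end{equation}
As $\theta$ is arbitrary, this shows in particular that $\operatorname{osc}F=o(1)$.

\smallskip
\emph{Step 2: the scaling limit.} Use the time variable $\tau=d(\nu-\bar\nu)/(r\bar\nu^{3/4})$. Divided by $\sqrt{\bar\nu}$, the duration and displacement of an excursion converge, with all moments, to those of the chain with generator $Q$ moving at velocity $-r\be_{i(c)}$. By Lemma~\ref{lem:matrix}, the projection of this motion on $H$ has mean velocity zero and asymptotic covariance $2\sigma r^2$ times the identity.

The state of $Z_k$ has the same stationary law as $Q$, so the stationary mean displacement in $H$ is $O(\bar\nu^{-1/2})$ per step, which is negligible. We apply Donsker's theorem for triangular arrays to the excursions. It shows that in $\theta\bar\nu^{3/4}$ steps, $\tau$ decreases by $\theta+o(1)$, while $\xi$ converges to a Brownian motion with generator $\sigma r^2\Delta$ run for time $\theta$.

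By \eqref{eq:equi}, $F$ is asymptotically independent of $c$ and asymptotically equicontinuous in $\xi$. After $\theta\bar\nu^{3/4}$ steps, the level is within $O(\bar\nu^{1/4})$ of a deterministic value, and by \eqref{eq:dynkin} the mean of $F$ has changed by $O(\theta)$. So $F$ is also asymptotically equicontinuous in $\tau$. Along a subsequence it therefore converges locally uniformly to a continuous function $F_\infty$ on $\mathbb R\times H$, with $0\le F_\infty\le CG$. Summing \eqref{eq:dynkin} and passing to the limit gives, for all $\tau$ and all $\theta>0$,
\[
F_\infty(\tau)=e^{\theta\sigma r^2\Delta}F_\infty(\tau-\theta)+\int_0^\theta e^{t\sigma r^2\Delta}\Bigl[\bigl(E-\tfrac12|\xi|^2\bigr)F_\infty(\tau-t)\Bigr]dt.
\]
Hence $\partial_\tau F_\infty=\cH F_\infty$ in the weak sense.

The coefficient of $F_\infty$ along a Hermite function with eigenvalue $-\omega$ is thus proportional to $e^{-\omega\tau}$. It stays bounded as $\tau\to-\infty$, so it vanishes unless $\omega=0$. Therefore $F_\infty=\rho G$ for a constant $\rho$. The upper bound in Proposition~\ref{prop:bounds} makes the convergence uniform in $\xi$.
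\end{proof}

\section{Proof of Theorems \ref{thm:plane} and \ref{thm:all}}\label{sec:proof}

\subsection{All dimensions}

\begin{thm}\label{thm:boxes}
There is $\rho>0$ such that, for every state $c$, uniformly over admissible shapes as $\nu\to\infty$,
\[
f_c(x)=\bigl(\rho\,v_c\,G(\xi)+o(1)\bigr)\,N(x)\,e^{a\sqrt\nu-b\nu^{1/4}}\,\nu^{\gamma_0-|c|/2}.
\]
\end{thm}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem:local}, and let $D=U-\rho\Psi$. By Lemma~\ref{lem:quasi} and Proposition~\ref{prop:bounds}, $D-\cK D=O(\nu^{-9/8})$. Given $\eps\in(0,1)$, Lemma~\ref{lem:local} provides arbitrarily large $\nu_1$ such that $|D|\le\eps v$ on the levels in $[\nu_1-2r,\nu_1]$. Let $W$ be the corresponding barrier. By comparison, $|D|\le W$ on all later levels, so that
\[
\limsup_{\nu\to\infty}|D|=O(\eps+\nu_1^{-1/16}).
\]
Hence $U-\rho Gv\to0$ uniformly in $\Gamma$. Outside $\Gamma$, both $U$ and $G$ tend to $0$. Finally, $\rho>0$ by Proposition~\ref{prop:bounds}.
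\end{proof}

For the cube we have $\xi=0$ and $\nu=n$. By Stirling's formula, $N(n,\dots,n)$ is asymptotic to a constant times $(n!/\sqrt n)^{d(d-1)/r}$. Taking $c=\mathbf 0$ proves Theorem~\ref{thm:all}, with
\begin{equation}\label{eq:gamma}
\gamma=\gamma_0-\frac{d(d-1)}{2r}.
\end{equation}

\subsection{The exponents in the plane}

Let $d=2$. Then $\lambda^2=\kappa(2+\sqrt2)$ and $\sigma=1/(4\lambda)$. With $\omega=\sqrt{2\lambda}$, this gives $a=4\lambda/r$ and $b=4/\omega$, which are the values in Theorem~\ref{thm:plane}. It remains to find $\gamma_0$.

Write $x=(m,n)$, and let $F_0,\dots,F_4$ be the functions $f_c$ for $c=(0,0)$, $(1,0)$, $(1,1)$, $(2,1)$, $(2,2)$. This amounts to closing the right, top, left and bottom sides in turn. Let $D_j$ count the bases counted by $F_j$ that have a flat ear on the next side. The procedure of Proposition~\ref{prop:rec} reads
\begin{align*}
D_0&=nF_0(m-r,n),\\
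D_1&=mF_1(m,n-r)+rD_0(m,n-r),\\
D_2&=nF_2(m-r,n)+rD_1(m-r,n)+(r-1)F_0(m-3,n-1),\\
D_3&=mF_3(m,n-r)+2rD_2(m,n-r)+2(r-1)F_1(m-1,n-3),\\
F_j&=F_{j+1}+D_j+(r-1)k_jF_{j-1}(m-1,n-1),\qquad (k_0,k_1,k_2,k_3)=(0,1,1,2).
\end{align*}
The successive terms of $D_j$ correspond to the new ear hiding nothing, hiding a flat ear, and hiding a corner ear. Eliminating the $D_j$ gives
\begin{align*}
F_1&=F_0-nF_0(m-r,n),\\
F_2&=F_1-(m-r)F_1(m,n-r)-rF_0(m,n-r)-(r-1)F_0(m-1,n-1),\\
F_3&=F_2-(n-r)F_2(m-r,n)-rF_1(m-r,n)\\
&\qquad-(r-1)\bigl[F_1(m-1,n-1)-F_0(m-3,n-1)\bigr],\\
F_4&=F_3-(m-2r)F_3(m,n-r)-2rF_2(m,n-r)\\
&\qquad-2(r-1)\bigl[F_2(m-1,n-1)-F_1(m-1,n-3)\bigr].
\end{align*}
The first four states form the closed class of $Q$, which supports $\pi$. So $\gamma_0$ is the unique value for which these equations, with $F_4=0$, have an approximate solution of the form used in Lemma~\ref{lem:quasi}. We construct one.

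Put $h=r/2$, $\eps=\nu^{-1/4}$ and $t=(m-n)/(2\nu^{3/4})$. For bounded $\xi$, the monomial $\eps^kt^l$ has order $\eta^{2k+l}$. We write $\equiv$ for equality up to monomials with $2k+l\ge5$, and a prime for $\partial/\partial t$. Substitute $F_j=N\nu^{-j/2}u_je^{\Phi}$, where $u_0=1$ and
\[
\Phi=a\sqrt\nu-b\nu^{1/4}+\gamma_0\log\nu-\frac1{h\eps}\Bigl(\frac{\omega t^2}2+\frac{t^4}{8\omega}\Bigr)+\frac{\chi t^2}{2h}
\]
for a constant $\chi$. Expanded in powers of $\eta$, the function $e^\Phi/\Theta$ is $G$ times polynomials in $\xi$, as required. We must achieve $u_4\equiv0$.

Taylor's formula gives $nF_0(m-r,n)=(1-\eps^2X)F_0$ and $mF_0(m,n-r)=(1-\eps^2Y)F_0$, where
\[
X\equiv p+q-\tfrac12\eps^2\lambda^2,\qquad Y\equiv p-q-\tfrac12\eps^2\lambda^2,
\]
\[
p=\lambda+t^2+\eps\Bigl(\frac58\omega t^2-\frac h\omega\Bigr)+\eps^2h\gamma_0,\qquad q=-\omega t-\frac{t^3}{2\omega}+\eps\chi t.
\]
The four equations become $u_1=X$ and
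\begin{align*}
u_2&\equiv Yu_1-h\eps u_1'-(\kappa-r\eps t)+\eps^2\bigl(\tfrac{3r}4u_1+\kappa\lambda\bigr),\\
u_3&\equiv Xu_2+h\eps u_2'-(\kappa+r\eps t)u_1+\eps^2\bigl(\tfrac r2u_2+\kappa\lambda u_1+r-1\bigr),\\
u_4&\equiv Yu_3-h\eps u_3'-2(\kappa-r\eps t)u_2+\eps^2\bigl(\tfrac{5r}4u_3+2\kappa\lambda u_2+2(r-1)u_1\bigr).
\end{align*}
We substitute each line into the next, using $\eps(XY)'\equiv0$, $\eps(hX'-rt)\equiv h\eps q'$ and $\eps^2X''\equiv2\eps^2$. This yields
\begin{align*}
u_2&\equiv XY-\kappa-h\eps q'+\eps^2\lambda\bigl(\tfrac{3r}4+\kappa\bigr),\\
u_3&\equiv X(XY-2\kappa)-h\eps XX'+\eps^2\bigl((\tfrac{5r}4+2\kappa)\lambda^2-\tfrac{r\kappa}2+r-1\bigr),\\
u_4&\equiv(XY-2\kappa-h\eps q')^2-2\kappa^2+\eps^2\lambda\Omega,
\end{align*}
where
\[
\Omega=\bigl(\tfrac{5r}2+4\kappa\bigr)\lambda^2-\tfrac92r\kappa-4\kappa^2+3(r-1)+\tfrac{r^2}2=
\begin{cases}5+\frac{13}2\sqrt2&\text{if }r=1,\\ 44+51\sqrt2&\text{if }r=2.\end{cases}
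\]
Since $\lambda^2-2\kappa=\sqrt2\,\kappa$ and $XY\equiv p^2-q^2-\eps^2\lambda^3$, the condition $u_4\equiv0$ is equivalent to
\[
p^2-q^2-h\eps q'\equiv\lambda^2+\eps^2\lambda\Bigl(\lambda^2-\frac{\Omega}{2\sqrt2\,\kappa}\Bigr).
\]
The coefficients of $1$, $t^2$, $t^4$ and $\eps$ agree, because $\omega^2=2\lambda$. The coefficient of $\eps t^2$ gives $\chi=\frac h{8\lambda}-\frac{5\lambda}8$. The coefficient of $\eps^2$ then gives
\[
r\gamma_0=\lambda^2-\frac{\Omega}{2\sqrt2\,\kappa}-\frac{5r}{16}-\frac{3r^2}{32\lambda^2}.
\]
Thus $\gamma_0=-\frac{53}{32}-\frac{13\sqrt2}{64}$ for $r=1$, and $\gamma_0=-\frac{13}8-\frac{29\sqrt2}{96}$ for $r=2$. By \eqref{eq:gamma}, $\gamma=\gamma_0-1/r$, which completes the proof of Theorem~\ref{thm:plane}.\qed

\section{Discussions}

\subsection{The sides of a random basis}
By Theorem~\ref{thm:boxes}, a uniformly random basis of $[n]^d$ is $S$-closed with probability asymptotic to $v_c\,n^{-|S|/2}$, for every proper set $S$ of sides. One side is closed with probability about $\lambda/\sqrt n$. Two opposite sides are closed with probability about $\lambda^2/n$, and a pair of adjacent sides with probability about $(\lambda^2-\kappa)/n$.

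\subsection{Comparison with the triangle}
The three sides of a triangle are pairwise adjacent, so the relevant matching polynomial is $t^3-3t$. Its largest zero $\sqrt3$ accounts for the factor $e^{2\sqrt{3n}}$ of \cite{EST26}. A triangle has a single size parameter, so there is no oscillator and no term in $n^{1/4}$. We expect both stretched exponentials for other rules whose stable polygons can change shape.

\subsection{Open questions}
We have not determined the multiplicative constants. They depend on the contribution of small bases without ears, and we do not expect a closed form. Theorem~\ref{thm:boxes} gives an equivalent only when the side lengths differ by $O(n^{5/8})$, and it would be interesting to treat arbitrary aspect ratios. Finally, for the two-neighbour rule with $d$ odd and $n$ even, a smallest percolating set has one unit of slack in \eqref{eq:split}. This case is not covered by Theorem~\ref{thm:all}.

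\end{document}
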